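\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corr}{Corollary}
\newtheorem{define}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cell}{\mathsf{C}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\eps}{\varepsilon}
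\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diag}{diag}

\title[Stable periodic waves of focusing NLS]{Stable periodic waves of focusing equations of NLS type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every periodic traveling wave of the focusing cubic nonlinear Schr\"odinger (NLS) equation is unstable on the line. We show that this property characterizes the cubic equation: every other focusing NLS equation that is mass-subcritical at small amplitude has periodic waves that are spectrally and linearly stable to all localized perturbations. In the plane we construct stable doubly periodic waves for every smooth nonlinearity with a focusing cubic and a defocusing quintic Taylor coefficient. This includes the cubic-quintic and saturable equations.

The waves are lattices of solitons. The proofs combine a normal form for the small eigenvalues, uniform over all Floquet exponents, with a count of Krein signatures. We also show that the focusing quintic equation has an open set of modulationally stable periodic waves, contrary to what numerical experiments had suggested, and that these waves are unstable at a finite wavelength.
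\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the existence of stable periodic waves of the focusing equation
\begin{equation}\label{NLS}
 i w_t=\Delta w+f(|w|^2)w,\qquad x\in\R^d .
\end{equation}
We assume throughout that $f$ is real and that, for some $\alpha\in(0,1]$,
\begin{equation}\label{F}
 f\in C[0,\infty)\cap C^1(0,\infty),\qquad f(0)=0,\qquad \rho f'(\rho)=O(\rho^\alpha)\ \text{ as }\rho\to0 .
\end{equation}
Then $N(w)=f(|w|^2)w$ is a $C^1$ map of $\C=\R^2$, and $|N'(w)|\le C|w|^{2\alpha}$ on bounded sets. By Galilean invariance it is enough to treat waves at rest. A \emph{periodic wave} is a solution $w=e^{-i\nu t}\phi(x)$ such that $|\phi|$ is non-constant and $\phi$ is periodic with respect to a lattice, up to constant phase factors. The linearized equation is
\[
 W_t=\cL W,\qquad \cL=\cJ\cH,\qquad \cH=-\Delta+\nu-N'(\phi),\qquad
 \cJ=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
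\]
The wave is \emph{spectrally stable} if the spectrum of $\cL$ on $L_2(\R^d)$ is imaginary. We call it \emph{linearly stable} if in addition, for all $t\in\R$ and $W\in H^1(\R^d)$,
\begin{equation}\label{linstab}
 \big\||\cH|^{1/2}e^{t\cL}W\big\|\le C\big\||\cH|^{1/2}W\big\|,\qquad
 \|e^{t\cL}W\|_{H^1}\le C(1+|t|)\|W\|_{H^1}.
\end{equation}

The rigorous results on the focusing problem on the whole line are instability results. For the cubic equation the study goes back to Rowlands \cite{Row}. Small waves were treated by Gallay and H\u{a}r\u{a}gu\c{s} \cite{GH}, and cnoidal waves by Gustafson, Le Coz and Tsai \cite{GLT}. Using integrability, Deconinck and Segal showed that \emph{every periodic wave of the one-dimensional focusing cubic equation is spectrally unstable} (\cite{DS}; see also \cite[\S3.1]{DU}). Leisman, Bronski, Johnson and Marangell \cite{LBJM} developed a modulational stability theory for general $f$. They evaluated their criterion numerically for the cubic and quintic equations, and in the focusing case found instability at all the parameter values they examined. In two dimensions, Audiard and Rodrigues \cite{AR} proved that periodic waves depending on one variable are unstable in both asymptotic regimes they studied.

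It is natural to ask whether instability is a general feature of focusing equations. On the line the answer is that it is peculiar to the integrable one.

\begin{theorem}\label{thm:line}
Let $d=1$. Suppose that $f'>0$ on some interval $(0,\rho_0)$ and that $f(\rho)/\rho^2\to\infty$ as $\rho\to0$. Then \eqref{NLS} has a spectrally stable periodic wave if and only if $f$ is not of the form $f(\rho)=\zeta\rho$. When $f$ is not of this form there are linearly stable waves, both of trivial and of non-trivial phase.
\end{theorem}

The hypotheses hold for every $f\in C^1[0,\infty)$ with $f(0)=0<f'(0)$, and for the powers $f=\rho^p$ with $0<p<2$. The instability of the cubic waves is the result of \cite{DS} just quoted; we prove the rest. Stable waves also exist in the plane.

\begin{theorem}\label{thm:plane}
Let $d=2$. Suppose that $f\in C^3[0,\infty)$ and $f'(0)>0>f''(0)$, or that $f=\rho^p$ with $p\in(0,\frac1{29}]\cup[\frac9{10},1)$. Then \eqref{NLS} has linearly stable doubly periodic waves.
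\end{theorem}

Examples are $f=\rho-\rho^2$ and $f=\rho/(1+\rho)$. Our last result concerns the quintic equation, which lies just outside Theorem \ref{thm:line}. In \cite[Table 1]{LBJM} its waves are reported to have two or four unstable modulational directions. The number can also be zero.

\begin{theorem}\label{thm:quintic}
Let $d=1$ and $f=\rho^2$. There is an open set of pairs $(T,\eta)$, containing $(T,\pi)$ for all large $T$, and for each pair a wave with $\nu=1$ and $\phi(x+T)=e^{i\eta}\phi(x)$, with the following properties.
\begin{enumerate}
\item For small Floquet exponent, the four eigenvalues emerging from the origin are purely imaginary, and their slopes are distinct.
\item The wave is spectrally unstable at the edge of the Brillouin zone.
\end{enumerate}
\end{theorem}

The idea that non-cubic soliton trains may be stable comes from the optics literature. Arnold \cite{Arn} formally reduced pulse trains to a double Toda lattice, which becomes the complex Toda chain \cite{GKUE} in the cubic case, and used it to discuss their stability. Our one-dimensional normal form is the linearization of such a lattice. Kartashov et al.\ \cite{Kar} found stable cnoidal waves numerically in saturable media. We know of no earlier proof of spectral stability on the line for a periodic wave of a focusing NLS equation, nor on the plane for a periodic wave of \eqref{NLS}.

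Long-period limits of spectra were studied by Gardner \cite{Gar} and by Sandstede and Scheel \cite{SS}. For a Hamiltonian problem an approximation of the spectrum does not prove stability, since the real parts must vanish exactly. We therefore count Krein signatures, in the manner of \cite{HK,KM}. The count needs errors that stay relatively small as the Floquet exponent tends to zero. We obtain them from an interaction matrix like that of multiple-well problems \cite{HS}, built from the \emph{exact} kernel of the periodic problem.

We identify $\C$ with $\R^2$, so that multiplication of $w$ by $i$ becomes $\cJ$. In spectral problems $\R^2$ is complexified and $i$ is the scalar. Inner products are linear in the first slot, and $n(\cdot)$ is the number of negative eigenvalues of a self-adjoint operator. Positive constants $c,C$ may change from line to line.

\subsection{Solitons as particles}

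We first describe the mechanism informally. Each soliton in a widely spaced array has a position and a phase. Two solitons at distance $r$ with phase difference $\vartheta$ have interaction energy proportional to $-e^{-r}\cos\vartheta$. When $\vartheta=\pi$ this is convex in $r$ and concave in $\vartheta$. The inertia of the position is proportional to the mass $M$. That of the phase is proportional to $-dM/d\nu$, which is negative for a stable soliton. So both variables oscillate, with energies of opposite sign. On the line their squared frequencies are in the ratio
\begin{equation}\label{b}
 b=\frac{2\nu}{M}\frac{dM}{d\nu}.
\end{equation}
If $b\neq1$ the two branches do not collide. The cubic equation has $b\equiv1$, and it is the only equation that does.

\subsection{Lattices of solitons}

\begin{define}
An admissible soliton is a positive radial solution $Q$ of
$-\Delta Q+\nu Q=f(Q^2)Q$, $\nu>0$, tending to zero at infinity, such that
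\begin{itemize}
\item $f(Q^2)\ge0$;
\item the operator $\cL_+=-\Delta+\nu-f(Q^2)-2Q^2f'(Q^2)$ has exactly one negative eigenvalue, and its kernel is spanned by $\partial_1Q,\dots,\partial_dQ$.
\end{itemize}
We put $M=\int Q^2$ and define $b$ by \eqref{b}, where $dM/d\nu=-2\ip{\cL_+^{-1}Q}{Q}$.
\end{define}

Fix an admissible soliton. Rescaling $x$, $t$ and $f$ leaves $b$ unchanged, so we take $\nu=1$. Then $Q$ and $\nabla Q$ are $O(e^{-a|x|})$ for every $a<1$. The operator $\cL_-=-\Delta+1-f(Q^2)$ has ground state $Q$. Thus $\cH_\infty=\diag(\cL_+,\cL_-)$ has one negative eigenvalue, essential spectrum $[1,\infty)$, and kernel spanned by
\[
 \bz_0^\infty=(0,Q),\qquad \bz_j^\infty=(\partial_jQ,0),\quad 1\le j\le d.
\]

Let $\Gamma\subset\R^d$ be a lattice whose shortest non-zero vectors have length one. Let $T$ be large, and let $\cell$ be the Voronoi cell of $T\Gamma$ at the origin. For a quasi-momentum $\eta\in\R^d$ define
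\[
 (\cT_\gamma w)(x)=e^{(\eta\cdot\gamma)\cJ}w(x-T\gamma),\qquad
 (\cR w)(x)=\diag(1,-1)\,w(-x).
\]
Then $\cR\cJ=-\cJ\cR$, $\cR\cT_\gamma=\cT_{-\gamma}\cR$, and $\cR=-1$ on $\ker\cH_\infty$. For $a>0$ we have
\begin{equation}\label{sum}
 \sum_{\gamma\ne0}|\gamma|\,e^{-a|x-T\gamma|}\le C_a\,e^{-a\max(|x|,\,T-|x|)},\qquad x\in\cell .
\end{equation}
Indeed $|x-T\gamma|$ is at least the maximum on the right, and exceeds it by $|\gamma|/2$ outside a fixed finite set of $\gamma$.

\begin{lemma}\label{lem:exist}
For all large $T$ and all $\eta$ there is a solution of $-\Delta\phi+\phi=N(\phi)$ such that $\cT_\gamma\phi=\phi=\cR\phi$ for all $\gamma\in\Gamma$ and, uniformly in $\eta$,
\[
 \Big\|\phi-\sum_\gamma\cT_\gamma Q\Big\|_{C^1}\to0\quad\text{as }T\to\infty .
\]
It is the only solution with these symmetries in a small $L_\infty$ ball of fixed radius about the sum. It depends continuously on $(T,\eta)$ in $C^1_{\rm loc}$. For each $a<1$ and large $T$ it satisfies $|\phi|+|\nabla\phi|\le C_ae^{-a|x|}$ on $\cell$.
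\end{lemma}

The proof is in Appendix \ref{ap:exist}. From now on $o(X)$ means $X$ times a quantity that tends to zero as $T\to\infty$, uniformly in $\eta$ and in the Floquet exponent $\mu$.

\subsection{Linearization and the approximate kernel}

Both $\cH$ and $\cJ$ commute with the $\cT_\gamma$. Hence $L_2(\R^d)$ is the direct integral of the spaces
\[
 X_\mu=\{W\in L_{2,\rm loc}(\R^d;\C^2):\ \cT_\gamma W=e^{-i\mu\cdot\gamma}W\ \text{ for all }\gamma\in\Gamma\},
\]
with the inner product of $L_2(\cell)$. Here $\mu$ ranges over the Brillouin zone of $\Gamma$, centered at $0$. On each $X_\mu$ the operators $\cH$ and $\cL$ have compact resolvent, and the spectrum of $\cL$ is the union of its spectra on the $X_\mu$ \cite{Kuc}. For decaying $g$ write
\[
 \Sigma_\mu g=\sum_\gamma e^{i\mu\cdot\gamma}\cT_\gamma g\in X_\mu .
\]

Let $\bV=N'(\phi)$ and let $G$ be the Green's function of $1-\Delta$. The small parameter is
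\[
 \eps=G(T)\asymp T^{-(d-1)/2}e^{-T}.
\]
The functions $\bz_0=\cJ\phi$ and $\bz_j=\partial_j\phi$ lie in $X_0$ and satisfy $\cH\bz_j=0$ and $\cR\bz_j=-\bz_j$. We continue them to all $\mu$ by setting
\[
 \bh_j=1_{\cell}\bV\bz_j,\qquad \bg_j=G*\bh_j,\qquad \bu_j=\Sigma_\mu\bg_j,\qquad 0\le j\le d.
\]
At $\mu=0$ this gives $\bu_j=G*(\bV\bz_j)=\bz_j$ exactly. That is the source of the factors $|\mu|$ below.

Let $c_Q=\int f(Q^2)Q\,e^{x_1}dx>0$. Define real symmetric matrices $\bD$ and $\bK(\mu)$ through their quadratic forms in $(\theta,y)\in\R\times\R^d$:
\begin{align*}
 \bD[\theta,y]&=-b\,\theta^2+|y|^2,\\
 \bK(\mu)[\theta,y]&=\sum_{\gamma\in\Gamma,\ |\gamma|=1}(1-\cos\mu\cdot\gamma)
 \Big\{\big(\theta^2-(\gamma\cdot y)^2\big)\cos\eta\cdot\gamma+2\theta\,(\gamma\cdot y)\sin\eta\cdot\gamma\Big\}.
\end{align*}

\begin{lemma}\label{lem:matrix}
We have $\|\bu_j-\bz_j^\infty\|_{L_2(\cell)}=o(1)$ and, in $X_\mu$,
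\begin{align}
 \|\cH\bu_j\|&=o(\sqrt\eps\,|\mu|),\label{m1}\\
 \ip{\cJ\bu_j}{\bu_l}&=o(\sqrt\eps\,|\mu|),\label{m2}\\
 \ip{\cH\bu_j}{\bu_l}&=\eps c_Q^2\,\bK_{lj}(\mu)+o(\eps|\mu|^2).\label{m3}
\end{align}
\end{lemma}

The proof is in Appendix \ref{ap:matrix}. Write $\cU\ba=\sum a_j\bu_j$ for $\ba\in\C^{d+1}$. Let $\Pi$ be the orthogonal projection of $X_\mu$ onto the complement of the $\bu_j$, and let $\cH^\perp=\Pi\cH\Pi$, acting on that complement.

\begin{lemma}\label{lem:gap}
For large $T$ and all $\mu$, the operator $\cH$ on $X_\mu$ has one eigenvalue below $-c$, has $d+1$ eigenvalues of size $O(\eps|\mu|^2)$, and has all other eigenvalues above $c$. The operator $\cH^\perp$ has one eigenvalue below $-c$ and all others above $c$.
\end{lemma}

\begin{proof}
Take $T\Gamma$-periodic cutoffs with $\chi^2+\tilde\chi^2=1$, varying on the scale $T$, such that on $\cell$ we have $\chi=1$ for $|x|\le T/4$ and $\chi=0$ for $|x|\ge T/3$. Since $\bV-N'(Q)\to0$ uniformly on $\cell$, the IMS localization formula gives
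\[
 \ip{\cH W}{W}\ge\ip{\cH_\infty(1_\cell\chi W)}{1_\cell\chi W}+\|\tilde\chi W\|^2-o(1)\|W\|^2 .
\]
So $\cH\ge c$ on a subspace of codimension $d+2$. Cutting off the non-positive eigenfunctions of $\cH_\infty$ gives $d+2$ asymptotically orthonormal approximate eigenfunctions of $\cH$. Hence one eigenvalue is near the negative eigenvalue of $\cH_\infty$, and $d+1$ are $o(1)$. By \eqref{m1}, $\cH$ differs from $\cH^\perp\oplus0$ by an operator of norm $o(1)$. This proves the statement about $\cH^\perp$.

Finally let $\cU\ba+W^\perp$ be an eigenfunction with eigenvalue $\lambda=o(1)$, where $W^\perp=\Pi W^\perp$. Then $W^\perp=-(\cH^\perp-\lambda)^{-1}\Pi\cH\,\cU\ba$, so we may take $|\ba|=1$. By \eqref{m1} and \eqref{m3},
\[
\lambda\|\cU\ba\|^2=\ip{\cH\,\cU\ba}{\cU\ba}+\ip{W^\perp}{\cH\,\cU\ba}=O(\eps|\mu|^2).\qedhere
\]
\end{proof}

\section{Stability Results}

\subsection{A normal form on the whole Brillouin zone}

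With $\lambda=-i\Omega$, the problem $\cL W=\lambda W$ on $X_\mu$ becomes
\[
 \cP(\Omega)W=0,\qquad \cP(\Omega)=\cH-\Omega\, i\cJ .
\]
The operator $i\cJ$ is self-adjoint and unitary. By Lemma \ref{lem:gap}, $\Pi\cP\Pi$ is uniformly invertible for $\Omega$ in a fixed complex disc about $0$. On that disc define the Schur complement
\begin{equation}\label{schur}
 \bS_{lj}(\Omega)=\ip{\cP\bu_j}{\bu_l}-\ip{(\Pi\cP\Pi)^{-1}\Pi\cP\bu_j}{\cP^*\bu_l}.
\end{equation}
It is analytic in $\Omega$. The kernel of $\cP(\Omega)$ consists of the functions
\begin{equation}\label{evec}
 W=\cU\ba-(\Pi\cP\Pi)^{-1}\Pi\cP\,\cU\ba,\qquad \bS(\Omega)\ba=0 .
\end{equation}
For real $\Omega$ the matrix $\bS$ is Hermitian, and
\begin{equation}\label{index}
 n(\cP(\Omega))=1+n(\bS(\Omega)).
\end{equation}

\begin{prop}\label{prop:normal}
Let $\delta=2c_Q\sqrt{\eps/M}$ and fix $A>0$. Uniformly for complex $\tau$ with $|\tau|\le A|\mu|$,
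\begin{equation}\label{normal}
 \bS(\delta\tau)=\eps c_Q^2\big(\bK(\mu)-\tau^2\bD+o(|\mu|^2)\big).
\end{equation}
\end{prop}

\begin{remark}
For fixed $T$ and $\mu\to0$ the same reduction gives a quadratic pencil, as in \cite{LBJM}. The point of \eqref{normal} is that one threshold for $T$ serves all $\mu$.
\end{remark}

\begin{proof}
We first show that
\begin{equation}\label{inertia}
 \ip{(\cH^\perp)^{-1}\Pi\cJ\bu_j}{\cJ\bu_l}=\tfrac M4\,\bD_{lj}+o(1).
\end{equation}
Put $\bv_0=(-\cL_+^{-1}Q,0)$ and $\bv_j=(0,-x_jQ/2)$. These functions are orthogonal to $\ker\cH_\infty$ and satisfy $\cH_\infty\bv_j=\cJ\bz_j^\infty$. Let $\tilde\bv_j\in X_\mu$ equal $\chi\bv_j$ on $\cell$. Then $\cH\tilde\bv_j=\cJ\bu_j+o(1)$ and $\Pi\tilde\bv_j=\tilde\bv_j+o(1)$. By \eqref{m1} and Lemma \ref{lem:gap} it follows that $(\cH^\perp)^{-1}\Pi\cJ\bu_j=\tilde\bv_j+o(1)$. The left side of \eqref{inertia} therefore tends to $\ip{\bv_j}{\cJ\bz^\infty_l}$. This matrix is diagonal, with entries $\ip{\cL_+^{-1}Q}{Q}=-bM/4$ and $-\frac12\int x_jQ\,\partial_jQ=M/4$.

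Now let $\Omega=\delta\tau=O(\sqrt\eps|\mu|)$. By \eqref{m2} and \eqref{m3}, the first term of \eqref{schur} is $\eps c_Q^2\bK_{lj}+o(\eps|\mu|^2)$. In the second term,
\[
 \cP\bu_j=-\Omega\,i\cJ\bu_j+o(\sqrt\eps|\mu|),\qquad (\Pi\cP\Pi)^{-1}=(\cH^\perp)^{-1}+o(1),
\]
and $\cP^*\bu_l$ has the same form with $\bar\Omega$. By \eqref{inertia} that term contributes $-\Omega^2\frac M4\bD_{lj}+o(\eps|\mu|^2)$.
\end{proof}

\subsection{From the normal form to stability}

\begin{prop}\label{prop:stable}
Let $b>0$ and fix $\Gamma$ and $\eta$. Suppose there is $c_0>0$ such that for every $\mu\ne0$:
\begin{enumerate}
\item[(i)] $n(\bK(\mu))=1$, and all eigenvalues of $\bK(\mu)$ have modulus at least $c_0|\mu|^2$;
\item[(ii)] for some $s\in(0,|\mu|^2/c_0]$, either $\bK(\mu)-s\bD\ge c_0|\mu|^2$ or $\bK(\mu)-s\bD\le-c_0|\mu|^2$.
\end{enumerate}
Then the wave of Lemma \ref{lem:exist} is linearly stable for all large $T$.
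\end{prop}

\begin{proof}
Fix $A$ with $A^2>1/c_0$, so large that $\bK(\mu)-A^2|\mu|^2\bD$ has $d$ negative eigenvalues and none of modulus less than $|\mu|^2$. This is possible because $-\bD$ is invertible with $d$ negative eigenvalues. Let $T$ be large and $\mu\ne0$. By (i), \eqref{index} and \eqref{normal}, $\cH$ is invertible on $X_\mu$ and $n(\cH)=2$.

\emph{Step 1: two real eigenvalues of non-positive energy.}
In the first case of (ii), $n(\cP(\delta\tau))$ equals $2$ at $\tau=0$ and $1$ at $\tau=\pm\sqrt s$. In the second case it equals $d+2$ at $\tau=\pm\sqrt s$ and $d+1$ at $\tau=\pm A|\mu|$. At all these points $\cP$ is invertible. So in either case the index decreases across an interval of positive $\Omega$.

By Rellich's theorem the eigenvalues of $\cP(\Omega)$ can be labelled analytically in real $\Omega$. One of them passes from negative to positive on this interval. At its first zero $\Omega_+>0$ its derivative is non-negative. That derivative is $-\ip{i\cJ W_+}{W_+}$, where $W_+$ is the normalized eigenfunction. Hence
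\[
 \cP(\Omega_+)W_+=0,\qquad \ip{\cH W_+}{W_+}=\Omega_+\ip{i\cJ W_+}{W_+}\le0 .
\]
The same argument on the negative axis gives $\Omega_-<0$ and $W_-$.

\emph{Step 2: the energy is uniformly negative.}
Write $W=W_\pm$ in the form \eqref{evec}, rescaled so that $|\ba|=1$, and put $\Omega_\pm=\delta\tau$. Then $|\tau|\le A|\mu|$ and
\[
 (\bK-\tau^2\bD)\ba=o(|\mu|^2).
\]
By (i) this gives $\tau^2\ge c|\mu|^2$. It also gives
$\ip{(\bK-s\bD)\ba}{\ba}=(\tau^2-s)\ip{\bD\ba}{\ba}+o(|\mu|^2)$,
so $|\ip{\bD\ba}{\ba}|\ge c$ by (ii). Next,
\[
 W=\cU\ba+\Omega_\pm(\cH^\perp)^{-1}\Pi\, i\cJ\,\cU\ba+o(\sqrt\eps|\mu|).
\]
Using \eqref{m2} and \eqref{inertia} we obtain
\[
 \ip{\cH W}{W}=\Omega_\pm\ip{i\cJ W}{W}=2\eps c_Q^2\big(\tau^2\ip{\bD\ba}{\ba}+o(|\mu|^2)\big).
\]
With Step 1, this shows $\ip{\cH W}{W}\le-c\,\eps|\mu|^2$.

Put $\|W\|_*=\||\cH|^{1/2}W\|$. Lemma \ref{lem:gap} gives
$\|W\|_*^2\le C\eps|\mu|^2\|W\|^2+C\|\cH W\|^2$, and here $\|\cH W\|=|\Omega_\pm|\|W\|=O(\sqrt\eps|\mu|)$. Therefore, with $c$ independent of $\mu$,
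\begin{equation}\label{negative}
 \ip{\cH W_\pm}{W_\pm}\le-c\|W_\pm\|_*^2 .
\end{equation}

\emph{Step 3: a conserved positive energy.}
Since $\Omega_+\ne\Omega_-$, we have $\ip{\cH W_+}{W_-}=0$. Since $\cH$ is invertible and $n(\cH)=2$, it is positive on the $\cH$-orthogonal complement of $W_+$ and $W_-$. Consider
\[
 \mathcal E(W)=\ip{\cH W}{W}+2\sum_\pm\frac{|\ip{\cH W}{W_\pm}|^2}{|\ip{\cH W_\pm}{W_\pm}|}.
\]
Each term is conserved by $e^{t\cL}$. The form $\mathcal E$ is the form of $\cH$ with its sign reversed on the span of $W_\pm$. Thus $\mathcal E\ge0$ and
\[
 |\ip{\cH W}{W'}|^2\le\mathcal E(W)\,\mathcal E(W').
\]
By \eqref{negative}, $\mathcal E(W)\le C\|W\|_*^2$. Taking $W'=\operatorname{sign}(\cH)W$ in the last display gives $\|W\|_*^2\le C\mathcal E(W)$.

So $e^{t\cL}$ is bounded in $\|\cdot\|_*$, uniformly in $t$ and in $\mu\neq0$. In particular all eigenvalues are imaginary for $\mu\ne0$, and by continuity also for $\mu=0$. Integrating over $\mu$ gives the first bound in \eqref{linstab}. For the second, $\|W_t\|_{H^{-1}}\le C\|W\|_*$ shows that the $H^{-1}$ norm grows at most linearly, and
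$\|W\|_{H^1}^2\le\|W\|_*^2+C\|W\|_{H^1}\|W\|_{H^{-1}}$.
\end{proof}

\subsection{Evaluation for chains and triangular lattices}

\begin{corr}[Chains]\label{cor:chain}
Let $d=1$ and $\Gamma=\mathbb Z$, and fix $\eta$. For all large $T$ the wave of Lemma \ref{lem:exist} is linearly stable if
\begin{equation}\label{chain}
 b>0\qquad\text{and}\qquad \cos\eta<-\frac{2\sqrt b}{1+b}.
\end{equation}
It is spectrally unstable if $b<0$, or if $b>0$ and the second inequality is strictly reversed.
\end{corr}

\begin{proof}
Here $\bK(\mu)=2(1-\cos\mu)\bK_0$, where
\[
 \bK_0=\begin{pmatrix}\cos\eta&\sin\eta\\ \sin\eta&-\cos\eta\end{pmatrix},\qquad
 \det(\bK_0-r\bD)=-\big(br^2+(1+b)r\cos\eta+1\big).
\]
The eigenvalues of $\bK_0$ are $\pm1$, which gives (i). Under \eqref{chain} the determinant is positive at $r=b^{-1/2}$, so $\bK_0-b^{-1/2}\bD$ is definite. This gives (ii) with $s=2(1-\cos\mu)b^{-1/2}$.

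In the other cases the quadratic has a root outside $[0,\infty)$. Thus $\det(\bK(\pi)-\tau^2\bD)$ has a non-real zero $\tau$. By \eqref{normal} and Hurwitz's theorem, so does $\det\bS(\delta\tau)$ at $\mu=\pi$ for large $T$.
\end{proof}

The range \eqref{chain} is non-empty exactly when $0<b\ne1$. For $f=\rho^p$ with $0<p<2$ we have $b=2/p-1$, and the condition reads $\cos\eta<-\sqrt{p(2-p)}$.

\begin{corr}[Triangular lattices]\label{cor:tri}
Let $d=2$. Let $\Gamma$ be generated by unit vectors with $\gamma_1+\gamma_2+\gamma_3=0$, and choose $\eta$ with $\eta\cdot\gamma_j\equiv2\pi/3 \pmod{2\pi}$ for $j=1,2,3$. If
\[
 0<b<4-\tfrac83\sqrt2=0.228\ldots\qquad\text{or}\qquad b>28+16\sqrt3=55.7\ldots,
\]
then the wave of Lemma \ref{lem:exist} is linearly stable for all large $T$.
\end{corr}

\begin{proof}
Put $\sigma_j=2(1-\cos\mu\cdot\gamma_j)$ and $\sigma=\sum\sigma_j\asymp|\mu|^2$. Define
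\[
 \mathbf B=\frac1\sigma\sum\sigma_j\gamma_j\gamma_j^t,\qquad
 \mathbf m=\frac1\sigma\sum\sigma_j\gamma_j,\qquad
 e=\frac1{\sigma^2}\sum_{j<l}\sigma_j\sigma_l .
\]
With $s=\sigma r/2$ we have
\begin{equation}\label{tri}
 (\bK-s\bD)[\theta,y]=\frac\sigma2\Big\{y\cdot(\mathbf B-r)y+(br-1)\theta^2+2\sqrt3\,\theta\,\mathbf m\cdot y\Big\}.
\end{equation}
The $\sigma_j$ are the squared sides of the triangle with vertices $1$, $e^{i\mu\cdot\gamma_1}$ and $e^{i\mu\cdot(\gamma_1+\gamma_2)}$. Heron's formula therefore gives $e\ge\frac14$. Now $\operatorname{tr}\mathbf B=1$, $\det\mathbf B=\frac34e$ and $|\mathbf m|^2=1-3e$. Hence
\[
 \tfrac14\le\mathbf B\le\tfrac34,\qquad |\mathbf m|\le\tfrac12 .
\]
At $r=0$ the form in braces is at least $|y|^2/4$ on $\theta=0$ and equals $-\theta^2$ on $y=0$. This gives (i).

The form in braces is negative definite, uniformly in $\mu$, if $r>\frac34$ and $(r-\frac34)(1-br)>\frac34$. Such an $r$ exists when $b<\frac43$ and $(1-\frac34b)^2>3b$, which is the first range. It is uniformly positive definite if $0<r<\frac14$ and $(\frac14-r)(br-1)>\frac34$. Such an $r$ exists when $b>4$ and $(\frac b4-1)^2>3b$, which is the second range. This gives (ii).
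\end{proof}

In this case $\phi$ itself is periodic with respect to a sublattice of $T\Gamma$ of index three.

\section{Results for Particular Nonlinearities}

\subsection{The line: proof of Theorem \ref{thm:line}}

Let $g(\rho)=\rho^{-1}\int_0^\rho f$. Then $g'=(f-g)/\rho$ is positive near $0$. Let $(0,\rho_*)$ be the maximal interval on which $g'>0$. There $f>g>0$, and $g$ has an inverse $\varrho:(0,\nu_*)\to(0,\rho_*)$.

For each $\nu\in(0,\nu_*)$ there is an even soliton, given by
\[
 Q_x^2=Q^2\big(\nu-g(Q^2)\big),\qquad Q(0)^2=\varrho(\nu).
\]
It is admissible by Sturm's theorem, because $Q_x$ has exactly one zero. By the implicit function theorem in even $H^2$ functions it is $C^1$ in $\nu$. So $b(\nu)$ is continuous. The mass is $M(\nu)=\int_0^{\varrho(\nu)}(\nu-g(\rho))^{-1/2}d\rho$, and Fubini's theorem gives Abel's formula
\begin{equation}\label{abel}
 \int_0^s\frac{M(\nu)\,d\nu}{\sqrt{s-\nu}}=\pi\varrho(s),\qquad 0<s<\nu_* .
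\end{equation}

Since $g(\rho)/\rho^2\to\infty$, we have $\varrho(s)/\sqrt s\to0$ as $s\to0$. If $M$ were non-increasing, the left side of \eqref{abel} would be at least $c\sqrt s$ for small $s$. Therefore $b>0$ somewhere.

Suppose that $b$ takes no value in $(0,1)\cup(1,\infty)$. By continuity $b\equiv1$, so $M=k\sqrt\nu$ for a constant $k>0$. Then \eqref{abel} gives $\varrho(s)=ks/2$. So $g'$ is a positive constant on $(0,\rho_*)$, and maximality forces $\rho_*=\infty$. Thus $f(\rho)=4\rho/k$ for all $\rho$.

For every other $f$ there is therefore a soliton with $0<b\ne1$. Corollary \ref{cor:chain} gives linearly stable waves for all $\eta$ in an interval about $\pi$. For $\eta=\pi$ the wave is real, by uniqueness in Lemma \ref{lem:exist}. For the other $\eta$ it has non-trivial phase. When $f=\zeta\rho$ the hypotheses force $\zeta>0$, and all periodic waves are unstable by \cite{DS}. \qed

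\begin{remark}
The argument applies on any interval $(0,\nu_1)$. So if $f$ is not linear on any neighborhood of $0$, there are stable waves of arbitrarily small amplitude. The cubic approximation of such an equation gives the wrong answer for these waves.
\end{remark}

\subsection{The plane: proof of Theorem \ref{thm:plane}}

For $f=\rho^p$ on $\R^2$ with $p>0$, the ground state is an admissible soliton \cite{Wei,Kwo,CGNT}. Scaling gives $b=2/p-2$. Thus $0<b\le\frac29$ for $\frac9{10}\le p<1$, and $b\ge56$ for $p\le\frac1{29}$. Corollary \ref{cor:tri} applies.

In the smooth case write $f(\rho)=\rho h(\rho)$. Here $h$ is $C^2$, with $h(0)>0>h'(0)$, and we extend it to negative $\rho$. The substitution $Q(x)=\sqrt\nu\,q(\sqrt\nu x)$ gives
\[
 -\Delta q+q=h(\nu q^2)q^3,\qquad M=\int q^2 .
\]
At $\nu=0$ this has the cubic ground state $q_0$. The implicit function theorem in radial $H^2$ functions gives a $C^1$ branch $q_\nu$.

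The rescaled operators $\cL_\pm$ are small bounded perturbations of those at $\nu=0$. So the zero eigenvalue of $\cL_-$ is still its lowest, and $q_\nu>0$. Likewise $\cL_+$ still has one negative eigenvalue, and its two eigenvalues near zero are the exact zeros given by $\partial_jq_\nu$. Hence $Q$ is admissible for small $\nu>0$.

At $\nu=0$ we have $\cL_+\partial_\nu q=h'(0)q_0^5$ and $\cL_+(q_0+x\cdot\nabla q_0)=-2q_0$. Therefore
\[
 \frac{dM}{d\nu}(0)=-h'(0)\int q_0^5\,(q_0+x\cdot\nabla q_0)=-\frac23h'(0)\int q_0^6>0 .
\]
So $b$ is positive for small $\nu>0$ and tends to zero with $\nu$. Corollary \ref{cor:tri} applies. \qed

\subsection{The quintic equation: proof of Theorem \ref{thm:quintic}}

Here $b=0$. We prove both statements at $\eta=\pi$ and large $T$, in a form that persists for nearby $(T,\eta)$. At $\eta=\pi$ the wave is real, even and $T$-antiperiodic. It is a sign-changing periodic orbit of $\phi''=\phi-\phi^5$. Since it is close to $Q$ on $\cell=[-T/2,T/2]$, the points $\pm T/2$ are consecutive zeros. In this subsection $\cL_\pm$ are the diagonal entries of $\cH$, that is,
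\[
 \cL_+=-\partial_x^2+1-5\phi^4,\qquad \cL_-=-\partial_x^2+1-\phi^4 .
\]

\subsubsection{Small Floquet exponents}

Let $\phi^{(r)}$ be the even sign-changing solution with $\phi^{(r)}(0)=\sqrt r$, where $r>\sqrt3$. The distance between its zeros, and the mass between them, are
\[
 \widehat T(r)=\int_0^1\frac{s^{-1/2}\,ds}{\sqrt{r^2(1-s^3)/3-(1-s)}},\qquad
 \widehat M(r)=\int_0^1\frac{s^{1/2}\,ds}{\sqrt{(1-s^3)/3-(1-s)/r^2}} .
\]
Both have strictly negative derivative. The $T$-antiperiodic wave of frequency $\nu$ is $\nu^{1/4}\phi^{(r)}(\sqrt\nu x)$ with $\widehat T(r)=T\sqrt\nu$, and its mass per period is $\widehat M(r)$. So that mass has positive derivative in $\nu$; compare \cite{FM}. Since $\cL_+\partial_\nu\phi=-\phi$ and $\cJ\bz_0=(-\phi,0)$, we find on $X_0$ that
\begin{equation}\label{slope}
 \ip{(\cH^\perp)^{-1}\cJ\bz_0}{\cJ\bz_0}=-\frac12\,\partial_\nu\!\int_\cell\phi^2<0 .
\end{equation}

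Fix $T$. After conjugation to a space of periodic functions, $\bS$ is analytic in $(\Omega,\mu)$ near the origin, and its Taylor coefficients are continuous in $(T,\eta)$. By Lemma \ref{lem:matrix} and \eqref{schur}, its expansion begins with a quadratic part $\bS_2(\Omega,\mu)$. The slopes of the small eigenvalues are the roots $v$ of the real quartic $\det\bS_2(v,1)$. Proposition \ref{prop:normal} gives
\[
 \bS_2(\delta\tau,1)=\eps c_Q^2\big(\diag(-1,\,1-\tau^2)+o(1)\big),\qquad|\tau|\le2 .
\]
The quartic is thus negative at $v=0$ and positive at $v=\pm2\delta$.

The coefficient of $v^2$ in $\bS_2(v,1)$ is minus the matrix \eqref{inertia} at $\mu=0$. Its diagonal entries have opposite signs, by \eqref{slope} and \eqref{inertia}. Hence the quartic has a negative leading coefficient, and it has four simple real roots. These strict signs persist for nearby $(T,\eta)$. They also hold for the real function $\mu^{-4}\det\bS(v\mu)$ at small $\mu\ne0$. So the four small zeros $\Omega$ are real, which proves (1).

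\subsubsection{The edge of the zone}

For $\mu=\eta=\pi$ the space $X_\mu$ consists of $T$-periodic functions. Here $\bu_0=(0,Y)$ is even and $\bu_1$ is odd, so $\bS$ is diagonal. Conjugation by $\diag(1,-1)$ shows that $\bS_{00}$ is even in $\Omega$. It is uniformly bounded on a fixed disc, so
\[
 \bS_{00}(\Omega)=F_0+F_2\Omega^2+F_4\Omega^4+O(\Omega^6),\qquad F_0=-4\eps c_Q^2(1+o(1)),
\]
where $F_0$ is given by \eqref{normal}.

We now work on even periodic functions. By Lemma \ref{lem:gap}, $\cL_+$ is uniformly invertible there. It carries the negative direction of $\cH^\perp$, so the compression $\cL_-^\perp$ of $\cL_-$ to $Y^\perp$ is positive. Let $\psi$ be the projection of $\cL_+^{-1}Y$ onto $Y^\perp$. Expanding \eqref{schur} in $\Omega$ and using \eqref{m1} gives
\[
 F_2=-\ip{\cL_+^{-1}Y}{Y}+o(\sqrt\eps),\qquad
 F_4=-\ip{(\cL_-^\perp)^{-1}\psi}{\psi}+o(\sqrt\eps).
\]

Let $\omega=-(\phi+2x\phi')/4$ on $\cell$, extended periodically. Inside $\cell$ it solves $\cL_+\omega=\phi$, and $\ip{\phi}{\omega}=-\frac14[x\phi^2]_{-T/2}^{T/2}=0$. By \eqref{decay} and \eqref{diff} below, on $\cell$,
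\[
 |\omega|+|\omega'|\le C(1+|x|)e^{-|x|},\qquad |Y-\phi|\le Ce^{|x|-T}.
\]
Hence $\ip{Y}{\omega}$ and $\ip{\cL_+\omega}{\omega}=[\omega\omega']_{-T/2}^{T/2}$ are $O(T^2\eps)$. The residual $R=\cL_+\omega-Y$ is $\phi-Y$ plus a point mass at $T/2$, and is $O(T\sqrt\eps)$ in $H^{-1}$. Therefore
\[
 \ip{\cL_+^{-1}Y}{Y}=2\ip{Y}{\omega}-\ip{\cL_+\omega}{\omega}+\ip{\cL_+^{-1}R}{R}=O(T^2\eps),
\]
and $F_2=o(\sqrt\eps)$. Moreover $\psi=\omega+o(1)$ in $H^1$, so $\|\psi\|\ge c$ and $\|\psi\|_{H^1}\le C$. The Cauchy--Schwarz inequality gives
$\ip{(\cL_-^\perp)^{-1}\psi}{\psi}\ge\|\psi\|^4/\ip{\cL_-\psi}{\psi}\ge c$.
So $-C\le F_4\le-c$.

Along a subsequence of any sequence $T\to\infty$ we conclude that
\[
 \eps^{-1}\bS_{00}(\eps^{1/4}\tau)\to-4c_Q^2-c_4\tau^4,\qquad c_4>0,
\]
locally uniformly in $\tau$. The zeros of the limit are not real. By Hurwitz's theorem $\cL$ has an eigenvalue off the imaginary axis on $X_\pi$ for all large $T$. This persists for nearby $(T,\eta)$, which proves (2). \qed

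\section{Conclusion}

Among focusing equations on the line that are mass-subcritical at small amplitude, only the cubic one has no stable periodic wave. For long waves the reason is a resonance, $b\equiv1$, between oscillations of position and of phase. Any change of the nonlinearity detunes it for some soliton. In the plane the same separation of frequencies stabilizes a triangular lattice whose neighboring phases differ by $2\pi/3$.

Several questions remain. Our stability results are linear, and we do not know whether the waves are nonlinearly stable. For the powers $p\ge2$ on the line we have proved instability only for certain long waves, and stable waves of moderate period are not excluded. Theorem \ref{thm:quintic} shows that modulation theory alone cannot exclude them. Finally, Propositions \ref{prop:normal} and \ref{prop:stable} hold in every dimension, but we have not found a lattice in $\R^3$ that satisfies their hypotheses.

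\appendix

\section{Constructing the periodic waves}\label{ap:exist}

We prove Lemma \ref{lem:exist}. Let $Z$ be the space of continuous $w:\R^d\to\R^2$ with $\cT_\gamma w=w=\cR w$, with the supremum norm. Put
\[
 \Phi=\sum_\gamma\cT_\gamma Q\in Z,\qquad \mathcal F(w)=w-G*N(w).
\]
Since $Q=G*N(Q)$, estimate \eqref{sum} shows that $\mathcal F(\Phi)=G*(\Sigma_0N(Q)-N(\Phi))$ tends to zero in $Z$. The derivative $\mathcal F'(\Phi)$ is the identity minus a compact operator. We claim that it is uniformly invertible for large $T$.

If not, there are $T_k\to\infty$, $\eta_k$, and $w_k\in Z$ of norm one with $w_k-v_k\to0$, where $v_k=G*(N'(\Phi)w_k)$. The $v_k$ are uniformly Lipschitz, since $\nabla G\in L_1$. They are uniformly small far from the lattice, since $N'(\Phi)$ is. So the maximum of $|v_k|$ on $\cell$ is attained in a fixed ball. A subsequence converges locally uniformly to a bounded $v\neq0$ with
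\[
 v=G*(N'(Q)v),\qquad \cR v=v .
\]
The first equation shows that $v\in H^2$ and $\cH_\infty v=0$. This is a contradiction, since $\cR=-1$ on $\ker\cH_\infty$.

As $N'$ is uniformly continuous on bounded sets, the map $w\mapsto w-\mathcal F'(\Phi)^{-1}\mathcal F(w)$ is a contraction on a small ball of fixed radius about $\Phi$. Its fixed point $\phi$ satisfies $\phi-\Phi\to0$ uniformly. The formula $\nabla\phi=\nabla G*N(\phi)$ gives convergence in $C^1$. Continuity in $(T,\eta)$ follows from uniqueness and the Arzel\`a--Ascoli theorem.

Fix $a<1$. Outside balls of a fixed radius about the lattice points we have $f(|\phi|^2)\le1-a^2$ for large $T$. There Kato's inequality gives $\Delta|\phi|\ge a^2|\phi|$. The function $C\sum_\gamma e^{-a|x-T\gamma|}$ satisfies the opposite inequality and dominates $|\phi|$ on the balls. The maximum principle on the torus $\R^d/T\Gamma$ and \eqref{sum} give $|\phi|\le Ce^{-a|x|}$ on $\cell$. The formula for $\nabla\phi$ gives the same bound for the gradient. \qed

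\section{Estimating the matrix elements}\label{ap:matrix}

We prove Lemma \ref{lem:matrix}. Lemma \ref{lem:exist}, with $a$ close to $1$, gives
\[
 |\bV|\le Ce^{-\alpha|x|}\ \text{ on }\cell,\qquad |\bh_j|\le Ce^{-(1+\alpha)|x|}\ \text{ on }\R^d,
\]
and $\bh_j\to\bh_j^\infty=N'(Q)\bz_j^\infty$ pointwise. Convolving with $G$, and then using $\bz_j=\Sigma_0\bg_j$ and \eqref{sum}, we get
\begin{equation}\label{decay}
 |\bg_j|\le Ce^{-|x|}\ \text{ on }\R^d,\qquad |\bz_j|\le Ce^{-|x|}\ \text{ on }\cell .
\end{equation}
Since $\bu_j-\bz_j=\sum_{\gamma\ne0}(e^{i\mu\cdot\gamma}-1)\cT_\gamma\bg_j$, we also have
\begin{equation}\label{diff}
 |\bu_j-\bz_j|\le C|\mu|\,e^{-\max(|x|,\,T-|x|)}\ \text{ on }\cell .
\end{equation}
In particular $\bu_j-\bz_j^\infty\to0$ in $L_2(\cell)$.

\emph{The residual.} On $\cell$ we have $(1-\Delta)\bu_j=\bh_j=\bV\bz_j$, so
\begin{equation}\label{residual}
 \cH\bu_j=-\bV(\bu_j-\bz_j).
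\end{equation}
Since $\alpha|x|+2\max(|x|,T-|x|)\ge(1+\alpha/2)T$,
\begin{equation}\label{small}
 \int_\cell|\bV|\,|\bu_j-\bz_j|^2\le C|\mu|^2T^de^{-(1+\alpha/2)T}=o(\eps|\mu|^2).
\end{equation}
This proves \eqref{m1}.

\emph{The symplectic pairing.} Unfolding the sum gives
\[
 \ip{\cJ\bu_j}{\bu_l}=\sum_\gamma e^{i\mu\cdot\gamma}\int_{\R^d}\cJ\cT_\gamma\bg_j\cdot\bg_l .
\]
At $\mu=0$ this is $\ip{\cJ\bz_j}{\bz_l}$. It vanishes because $\cR\cJ\bz_j=\cJ\bz_j$ while $\cR\bz_l=-\bz_l$. By \eqref{decay}, the integral with index $\gamma$ is $O(e^{-3T|\gamma|/4})$. Subtracting the value at $\mu=0$ gives the bound $C|\mu|e^{-3T/4}$, which proves \eqref{m2}.

\emph{The energy.} By \eqref{residual} and \eqref{small},
\[
 \ip{\cH\bu_j}{\bu_l}=\sum_\gamma(1-e^{i\mu\cdot\gamma})\,I_{lj}(\gamma)+o(\eps|\mu|^2),\qquad
 I_{lj}(\gamma)=\int_{\R^d}\bh_l\cdot\cT_\gamma\bg_j .
\]
Applying $\cR$ to both factors shows that $I_{lj}(-\gamma)=I_{lj}(\gamma)$. We may therefore replace $1-e^{i\mu\cdot\gamma}$ by $1-\cos\mu\cdot\gamma=O(|\mu|^2|\gamma|^2)$. Since $|I_{lj}(\gamma)|\le Ce^{-T|\gamma|}$, the terms with $|\gamma|>1$ contribute $o(\eps|\mu|^2)$.

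Let $|\gamma|=1$ and $\vartheta=\eta\cdot\gamma$. Then
\[
 I_{lj}(\gamma)=\int G(\xi-T\gamma)\,k(\xi)\,d\xi,\qquad
 k(\xi)=\int\bh_l(x+\xi)\cdot e^{\vartheta\cJ}\bh_j(x)\,dx,
\]
and $|k(\xi)|\le Ce^{-(1+\alpha/2)|\xi|}$. The region $|\xi-T\gamma|\le1$ contributes $o(\eps)$. Elsewhere the ratio $G(\xi-T\gamma)/G(T)$ is at most $C(1+|\xi|)^de^{|\xi|}$, and it tends pointwise to $e^{\gamma\cdot\xi}$. By dominated convergence,
\[
 \eps^{-1}I_{lj}(\gamma)=\Big(\int\bh_l^\infty e^{\gamma\cdot x}\Big)\cdot e^{\vartheta\cJ}\Big(\int\bh_j^\infty e^{-\gamma\cdot x}\Big)+o(1).
\]
For real coefficients $\ba=(\theta,y)$ we have $\sum a_j\bh_j^\infty=\big(y\cdot\nabla(f(Q^2)Q),\ \theta f(Q^2)Q\big)$. Its integral against $e^{\pm\gamma\cdot x}$ is $c_Q(\mp\gamma\cdot y,\ \theta)$. The limiting matrix is therefore symmetric, with quadratic form
\[
 c_Q^2\Big\{\big(\theta^2-(\gamma\cdot y)^2\big)\cos\vartheta+2\theta(\gamma\cdot y)\sin\vartheta\Big\}.
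\]
Summing over $|\gamma|=1$ proves \eqref{m3}. \qed

\end{document}
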